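\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Ri}{\mathcal{R}_{ind}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\Fi}{\mathrm{Forb}_{ind}}
\newcommand{\tl}{\triangleleft}

\title{Vertex-Ramsey equivalence of lists and families of graphs}
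\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axenovich and Schmitteckert showed that non-isomorphic graphs have different $k$-colour vertex Ramsey classes, while different families of graphs can have the same class. We prove that the induced vertex Ramsey class of a list of graphs, one for each colour, is shared by no other list of graphs or of families, except those obtained by merging colours. For ordinary copies this holds for connected graphs and fails for disconnected ones. A family of connected graphs is also determined, among all families, by its $k$-colour class. In contrast, an inclusion between Ramsey classes does not force a containment between the graphs.
\end{abstract}

\section{Introduction}

Given families $\F_1,\dots,\F_k$ of graphs, their \emph{vertex Ramsey class} $\R(\F_1,\dots,\F_k)$ consists of the graphs $G$ for which every colouring of $V(G)$ with colours $1,\dots,k$ produces, for some $i$, a copy of a member of $\F_i$ in colour $i$. Requiring an induced copy gives $\Ri(\F_1,\dots,\F_k)$. We identify a graph $H$ with the family $\{H\}$, and write $\R^k(\F)$ and $\Ri^k(\F)$ when all $k$ entries equal $\F$. With one colour, the class records exactly the minimal members of the family. All target graphs in our theorems have at least two vertices, since a colour with target $K_1$ cannot be used.

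Axenovich and Schmitteckert \cite{AS} proved that $\R^k(H)\neq\R^k(F)$ and $\Ri^k(H)\neq\Ri^k(F)$ for non-isomorphic $H$ and $F$. Our main result allows different targets in different colours, different numbers of colours, and arbitrary families on one side. A Ramsey class does not change if several colours are merged into one, whose targets are the Ramsey graphs of the merged list. We show that nothing else can happen.

\begin{theorem}\label{main}
Let $H_1,\dots,H_k$ be graphs and let $\F_1,\dots,\F_\ell$ be arbitrary families of graphs. Then
\[
\Ri(H_1,\dots,H_k)=\Ri(\F_1,\dots,\F_\ell)
\]
if and only if $\{1,\dots,k\}$ has a partition into nonempty sets $S_1,\dots,S_\ell$ with $\Ri(\F_j)=\Ri(H_i:i\in S_j)$ for every $j$. If each $\F_j$ is a single graph, this happens only when the two lists agree up to order and isomorphism. Both statements hold for $\R$ if $H_1,\dots,H_k$ are connected.
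\end{theorem}

In particular, $\Ri^k(H)=\Ri^k(\F)$ forces $H$ to be the only minimal member of $\F$. On the other hand, \cite{AS} gives two different families with the same class for all $k\geq2$. This cannot occur if even one of the families consists of connected graphs.

\begin{theorem}\label{families}
Let $\cH$ be a nonempty family of connected graphs, let $\F$ be any family, and let $k\geq1$. If $\R^k(\cH)=\R^k(\F)$, then $\R(\cH)=\R(\F)$. If $\Ri^k(\cH)=\Ri^k(\F)$, then $\Ri(\cH)=\Ri(\F)$.
\end{theorem}

The closest earlier work is the unique factorisation theorem for hereditary properties of Mih\'ok, Semani\v{s}in and Vasky \cite{MSV}, Mih\'ok \cite{M}, and Farrugia and Richter \cite{FR}, extended to disjoint compositive properties in \cite{Fa}; see also \cite{FRS}. Combined with an irreducibility result of Berger \cite{Be}, it already gives Theorem~\ref{main} when every $\F_j$ is a single graph, connected in the case of $\R$. It also gives Theorem~\ref{families} when $\F$ too consists of connected graphs. That theory requires all factors to be closed under a suitable way of combining graphs, and for general hereditary classes factorisation is not unique \cite{MSV}. The new point is that nothing is assumed about $\F_j$ or $\F$. This rests on a cancellation law, Lemma~\ref{cancel}, which we have not found in the literature.

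Disconnected graphs with ordinary copies also lie outside that theory. Below, $+$ denotes disjoint union and $P_4$ is the path on four vertices.

\begin{theorem}\label{ordinary}
Suppose that $\R(H_1,\dots,H_k)=\R(F_1,\dots,F_\ell)$, where all the graphs have an edge. Then $k=\ell$, and each connected graph occurs equally often in the two lists. If at most one $H_i$ is disconnected, the lists agree up to order and isomorphism. This fails with two disconnected entries:
\[
\R(H,H)=\R(H,F)\qquad\text{for } H=K_7+P_4+2K_2 \text{ and } F=K_7+4K_2 .
\]
\end{theorem}

Together with \cite{AS}, this shows that for graphs with an edge, $\R^k(H)=\R^\ell(F)$ only if $k=\ell$ and $H\cong F$.

The strongest form of the theorem of \cite{AS} that one could hope for is that $\R^k(H)\subseteq\R^k(F)$ only when $H$ contains $F$. This is true for $2$-connected $F$, but it is false in general for every $k\geq2$. Call a graph \emph{nonseparable} if it is $K_2$ or $2$-connected. A \emph{block} is a maximal nonseparable subgraph.

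\begin{theorem}\label{inclusion}
Let $F$ be a connected graph.
\begin{enumerate}[(a)]
\item If $F$ is nonseparable, then $\R^k(H)\subseteq\R^\ell(F)$ if and only if $H\in\R^{\lceil\ell/k\rceil}(F)$. The same holds for $\Ri$.
\item The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\ell$ there is a connected graph $H$ with no copy of $F$ such that $\R^2(H)\subseteq\R^\ell(F)$.
\item No block of $F$ contains a copy of every block of $F$.
\end{enumerate}
\item If $F$ is a triangle with a pendant edge, then for every $\ell$ there is a graph $H$ with no induced copy of $F$ such that $\Ri^2(H)\subseteq\Ri^\ell(F)$.
\end{enumerate}
\end{theorem}

Part (a) is a vertex analogue of edge-colouring results of Graham, {\L}uczak, R\"odl and Ruci\'nski \cite{GLRR} and Liu \cite{L}. For edge colourings, different pairs of connected graphs can have the same Ramsey class \cite{BCGR}, so Theorem~\ref{main} has no edge analogue.

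Section~\ref{sec:notation} contains the notation and the two main lemmas. Theorems~\ref{main} and~\ref{families} are proved in Section~\ref{sec:main}, Theorem~\ref{ordinary} in Section~\ref{sec:ordinary}, and Theorem~\ref{inclusion} in Section~\ref{sec:inclusion}. Section~\ref{sec:remarks} lists what remains open.

\section{Notation and Ramsey properties}\label{sec:notation}

We write $[k]=\{1,\dots,k\}$, $|G|$ for the order of $G$, $mG$ for the disjoint union of $m$ copies of $G$, and $G\vee H$ for the join. Graphs are finite, except in the proof of Lemma~\ref{cancel}.

From now on, a \emph{class} is a set of finite graphs that contains the graph with no vertices and is closed under isomorphism and under taking induced subgraphs. It is \emph{trivial} if it has no other member, and \emph{proper} if it omits some graph. The \emph{product} $\cP\cQ$ consists of the graphs whose vertex set splits into two possibly empty parts, inducing a member of $\cP$ and a member of $\cQ$. The product is commutative and associative, it preserves inclusions, and the trivial class is its identity.

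Let $\Forb(\F)$ be the class of graphs with no copy of a member of $\F$, and define $\Fi(\F)$ in the same way with induced copies. Then
\begin{equation}\label{dictionary}
G\notin\R(\F_1,\dots,\F_k)\iff G\in\Forb(\F_1)\cdots\Forb(\F_k),
\end{equation}
and likewise for $\Ri$ and $\Fi$.

A class is \emph{stable} if it is closed under disjoint unions or closed under joins. For each stable class we fix such an operation and call it the \emph{sum}. If $\cH$ consists of connected graphs, then $\Forb(\cH)$ and $\Fi(\cH)$ are closed under disjoint unions. A disconnected graph has a connected complement, so $\Fi(H)$ is stable for every graph $H$.

\textbf{Construction 1} (Ne\v{s}et\v{r}il and R\"odl \cite{NR}). Let $B$ be nonseparable, let $X$ be a graph, and let $r\geq1$. There is a graph $Z\in\Ri^r(X)$ that contains a copy of $B$ only if $X$ does, and an induced copy of $B$ only if $X$ does. For $|X|\leq 1$ take $Z=X$. Otherwise, place a copy of $X$ on each hyperedge of an $|X|$-uniform hypergraph of girth greater than $|B|$ and chromatic number greater than $r$, which exists by \cite{EH}. Every cycle of length at most $|B|$ lies within one hyperedge, and hence so does every copy of $B$.

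\begin{lemma}[Cancellation]\label{cancel}
Let $\cC$ be a proper stable class and let $\cX,\cY$ be arbitrary classes. If $\cX\cC\subseteq\cY\cC$, then $\cX\subseteq\cY$.
\end{lemma}

The idea is to attach a universal graph for $\cC$ to a graph $G\in\cX$. Whatever part of $G$ is placed on the $\cC$-side then pushes a copy of itself to the $\cY$-side. Labels ensure that this copy is correctly attached and that the pushing terminates.

\begin{proof}
Fix $G\in\cX$ and a graph $Y\notin\cC$ with vertex set $[m]$. Put $D=\{2^j-2^i: i<j,\ ij\in E(Y)\}$. Let $\Gamma$ be the graph on $V(G)\times\{0,1,2,\dots\}$ in which $(u,s)$ and $(v,t)$ are adjacent if $uv\in E(G)$, or if $u=v$ and $|s-t|\in D$. The numbers $2^j-2^i$ with $i<j$ are pairwise distinct, so for each $v$ the vertices $(v,2),(v,4),\dots,(v,2^m)$ induce a copy of $Y$.

A \emph{labelled graph} is a finite or countable graph in which each vertex has a label $(v,t)$ with $v\in V(G)$ and $t\geq1$. We call $v$ the \emph{name} and $t$ the \emph{level} of the vertex. Labels may repeat and impose no condition on the edges. Write $Z\preceq Z'$ if each finite induced subgraph of $Z$ embeds in $Z'$ as an induced subgraph, with labels preserved.

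For $U\subseteq V(G)$ and a labelled graph $Z$, define the labelled graph $U\tl Z$ in two steps. First, for each $u\in U$ add a new vertex with label $(u,0)$. Make it adjacent to another vertex, old or new, exactly when their labels are adjacent in $\Gamma$. Second, raise all levels by one.

A \emph{transversal copy} of $G[U]$ is an induced subgraph that the names map isomorphically onto $G[U]$. Adjacency in $\Gamma$ between different names does not depend on the levels. Hence, for disjoint $U_1,U_2\subseteq V(G)$:
\begin{itemize}
\item[$(*)$] if $Z$ contains a transversal copy of $G[U_2]$, then $U_1\tl Z$ contains a transversal copy of $G[U_1\cup U_2]$.
\end{itemize}

Let $\Gamma_{v,h}$ be the subgraph of $\Gamma$ induced by $(v,1),\dots,(v,h)$, with each vertex labelled by itself. Let $h_v(Z)$ be the supremum of all $h\geq0$ with $\Gamma_{v,h}\preceq Z$. If all finite induced subgraphs of $Z$ lie in $\cC$, then $h_v(Z)<2^m$. Raising levels preserves adjacency in $\Gamma$, so
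\begin{equation}\label{height}
h_v(U\tl Z)\geq h_v(Z)+1\qquad\text{for } v\in U .
\end{equation}

\textbf{Claim.} \emph{Let $Z$ be a labelled graph whose finite induced subgraphs lie in $\cC$, let $V(Z)=R\cup B$ be a partition, and let $U\subseteq V(G)$. If $U\tl Z[B]\preceq Z$, then $Z[R]$ contains a transversal copy of $G[U]$.}

We use induction on $h(Z)=\sum_v h_v(Z)$. There is nothing to prove if $U=\emptyset$, so let $U\neq\emptyset$. We have $h_v(Z[B])\leq h_v(Z)$ for all $v$, and by \eqref{height} the inequality is strict for $v\in U$. Thus $h(Z[B])<h(Z)$.

Every finite induced subgraph of $U\tl Z[B]$ embeds in $Z$, so it splits into a part that embeds in $Z[R]$ and a part that embeds in $Z[B]$. By compactness (K\"onig's lemma), there are partitions $U=U_1\cup U_2$ and $B=R'\cup B'$ with
\[
U_1\tl Z[R']\preceq Z[R]\qquad\text{and}\qquad U_2\tl Z[B']\preceq Z[B].
\]
By the second relation, the induction hypothesis applies to $Z[B]$ and gives a transversal copy of $G[U_2]$ in $Z[R']$. By $(*)$ and the first relation, $Z[R]$ contains a transversal copy of $G[U]$. This proves the claim.

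Now let $Z$ be the sum of all the countably many finite labelled graphs whose underlying graph is in $\cC$. By stability, the finite induced subgraphs of $Z$ lie in $\cC$. So those of $V(G)\tl Z$ lie in $\cX\cC\subseteq\cY\cC$. By compactness, there are partitions $V(G)=U_1\cup U_2$ and $V(Z)=R\cup B$ such that the finite induced subgraphs of $U_1\tl Z[R]$ lie in $\cY$ and those of $U_2\tl Z[B]$ lie in $\cC$. The choice of $Z$ gives $U_2\tl Z[B]\preceq Z$. By the claim and $(*)$, the graph $U_1\tl Z[R]$ contains an induced copy of $G$. Therefore $G\in\cY$.
\end{proof}

The next lemma takes the place of the uniquely partitionable graphs used in \cite{M,FR}.

\begin{lemma}[Refinement]\label{refine}
Let $\cP_1,\dots,\cP_k$ be stable classes and let $\cQ_1,\dots,\cQ_\ell$ be classes with $\cP_1\cdots\cP_k\subseteq\cQ_1\cdots\cQ_\ell$. Then there are classes $\cA_{ij}\subseteq\cP_i$, closed under the sum of $\cP_i$, such that for all $i\in[k]$ and $j\in[\ell]$,
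\[
\cP_i\subseteq\cA_{i1}\cdots\cA_{i\ell}\qquad\text{and}\qquad \cA_{1j}\cdots\cA_{kj}\subseteq\cQ_j .
\]
\end{lemma}

\begin{proof}
List the members of $\cP_i$ as $X_{i,1},X_{i,2},\dots$, allowing repetitions. Let $A_{i,t}$ be the sum of the first $t$ of them, and let $M_{i,t}$ be the sum of $t$ copies of $A_{i,t}$. Fix $t$. A \emph{completion} is a graph obtained from $M_{1,t}+\dots+M_{k,t}$ by adding any edges between different parts. Let $2^e$ be the number of completions. We first find $\ell$-colourings $c_{i,t}$ of the graphs $A_{i,t}$ such that:
\begin{itemize}
\item[$(\dagger)$] if each copy of $A_{i,t}$ is coloured by $c_{i,t}$, then in every completion colour $j$ induces a member of $\cQ_j$, for all $j$.
\end{itemize}

Let $L$ bound the number of $\ell$-colourings of each $A_{i,t}$, let $p>k$ be a large prime, and put $N=Ltp$. Form a graph $W$ with $k$ parts, the $i$th being the sum of $N$ copies of $A_{i,t}$. Join vertices in different parts independently with probability $1/2$.

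Consider a selection of $tp$ of the $N$ copies in each part. Group the selected copies in part $i$ into $p$ copies of $M_{i,t}$, indexed by $\mathbb Z_p$. For $(a,b)\in\mathbb Z_p^2$, take the group with index $a+ib$ from part $i$, for every $i$. Any two of these $p^2$ tuples share at most one group. So they induce any given completion independently, each with probability $2^{-e}$. The probability that some selection misses some completion is therefore at most
\[
2^{kN}\,2^e\,(1-2^{-e})^{p^2},
\]
which is less than $1$ for large $p$. Fix a $W$ in which no selection misses a completion. Since $W\in\cP_1\cdots\cP_k$, it has a colouring in which each colour $j$ induces a member of $\cQ_j$. In part $i$, some $tp$ copies of $A_{i,t}$ receive the same colouring $c_{i,t}$. Selecting these copies gives $(\dagger)$.

By a diagonal argument, there is an infinite sequence of values of $t$ along which the restriction of $c_{i,t}$ to each $X_{i,s}$ is eventually constant. Let $X_{i,s}^j$ be the subgraph induced by colour $j$ in this limit colouring. Let $\cA_{ij}$ consist of the induced subgraphs of finite sums of the graphs $X_{i,s}^j$, $s\geq1$, with repetitions allowed. Then $X_{i,s}\in\cA_{i1}\cdots\cA_{i\ell}$. Each member of $\cA_{ij}$ is an induced subgraph of the part of $M_{i,t}$ of colour $j$, for all large $t$ in the sequence. So $(\dagger)$ gives $\cA_{1j}\cdots\cA_{kj}\subseteq\cQ_j$.
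\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{families}}\label{sec:main}

Both theorems follow from the next proposition.

\begin{proposition}\label{factor}
Let $\cP_1,\dots,\cP_k$ be proper stable classes and let $\cQ_1,\dots,\cQ_\ell$ be arbitrary classes with $\cP_1\cdots\cP_k=\cQ_1\cdots\cQ_\ell$. Then there are proper classes $\cA_{ij}$, closed under the sum of $\cP_i$, such that $\cP_i=\cA_{i1}\cdots\cA_{i\ell}$ and $\cQ_j=\cA_{1j}\cdots\cA_{kj}$ for all $i$ and $j$.
\end{proposition}

\begin{proof}
Suppose that $\cC_1,\dots,\cC_r$ are products of proper stable classes, that $\cC_i\subseteq\cD_i$ for all $i$, and that $\prod_i\cD_i\subseteq\prod_i\cC_i$. Then $\cD_i\prod_{i'\neq i}\cC_{i'}\subseteq\cC_i\prod_{i'\neq i}\cC_{i'}$, so repeated use of Lemma~\ref{cancel} gives $\cD_i=\cC_i$.

Take the classes $\cA_{ij}$ from Lemma~\ref{refine}. They are proper because $\cA_{ij}\subseteq\cP_i$, and
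\[
\prod_i\cP_i\subseteq\prod_{i,j}\cA_{ij}\subseteq\prod_j\cQ_j=\prod_i\cP_i .
\]
Apply the observation above to the inclusions $\cP_i\subseteq\prod_j\cA_{ij}$, and then to the inclusions $\prod_i\cA_{ij}\subseteq\cQ_j$.
\end{proof}

Call a nontrivial proper stable class \emph{prime} if it is not a product of two nontrivial classes. If the $\cP_i$ in Proposition~\ref{factor} are prime, then for each $i$ exactly one $\cA_{ij}$ is nontrivial, and it equals $\cP_i$. So there is a partition of $[k]$ into possibly empty sets $S_1,\dots,S_\ell$ with
\begin{equation}\label{subproduct}
\cQ_j=\prod_{i\in S_j}\cP_i\qquad\text{for all } j .
\end{equation}

The following lemma is essentially known \cite{Be}. We prove it using the block argument of \cite{AS}.

\begin{lemma}\label{prime}
Let $|H|\geq2$. Then $\Fi(H)$ is prime, and if $H$ is connected, then $\Forb(H)$ is prime.
\end{lemma}

\begin{proof}
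By complementation we may assume that $H$ is connected. Let $\cP$ be either class, and suppose that $\cP=\cA\cB$ with $\cA,\cB$ nontrivial. By Proposition~\ref{factor} with $k=1$, both factors are closed under disjoint unions. So both contain all edgeless graphs.

Some independent set $I$ meets every block of $H$. To find one, build $H$ from one block by attaching the others one at a time. Start $I$ with a single vertex, and add a new vertex of the attached block whenever its attachment vertex is not in $I$. If $B$ is a block of largest order, then $H-I$ has no copy of $B$. Construction~1 gives $Z\in\Ri^2(H-I)$ with no copy of $B$, so $Z\in\cP=\cA\cB$. Hence one factor contains $H-I$. The other contains $H[I]$, and so $H\in\cP$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is sufficient by \eqref{dictionary}. For necessity, apply \eqref{subproduct} to the primes $\cP_i=\Fi(H_i)$ and the classes $\cQ_j=\Fi(\F_j)$. No $S_j$ is empty, because $K_1\in\cQ_j$. If $\F_j=\{F_j\}$, then $\cQ_j$ is prime, so $S_j=\{i\}$ for some $i$. Then $\Fi(F_j)=\Fi(H_i)$, and hence $F_j\cong H_i$.

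For ordinary copies and connected $H_i$, use $\Forb$ in the same way. Here \eqref{subproduct} shows that $\cQ_j$ is closed under disjoint unions. So if $\F_j=\{F_j\}$, then $F_j$ is connected, and Lemma~\ref{prime} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
We must show that $\cP^k=\cQ^k$ implies $\cP=\cQ$, where $\cP$ is a nontrivial proper stable class and $\cQ$ is any class.

For a proper class $\cA$, let $\mu(\cA)$ be the least order of a graph outside $\cA$. If $\cB$ is nontrivial, then $\cA\cB$ contains all graphs of order at most $\mu(\cA)$. By Proposition~\ref{factor}, factors of a proper stable class are proper and stable. So induction on $\mu$ shows that $\cP$ is a product of primes. By \eqref{subproduct}, $\cQ$ is a product of primes too. Moreover, \eqref{subproduct} shows that two equal products of primes have the same factors with the same multiplicities. Comparing multiplicities in $\cP^k=\cQ^k$ gives $\cP=\cQ$.
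\end{proof}

\section{Proof of Theorem \ref{ordinary}}\label{sec:ordinary}

Put $\cX=\prod_i\Forb(H_i)=\prod_j\Forb(F_j)$. The largest clique in $\cX$ has order
\begin{equation}\label{clique}
\sum_i(|H_i|-1)=\sum_j(|F_j|-1).
\end{equation}

\textbf{The number of colours.} A \emph{component product} of the first list is a class $\prod_i\Forb(C_i)$, where each $C_i$ is a component of $H_i$. It is a subclass of $\cX$ closed under disjoint unions.

Conversely, every subclass $\cD$ of $\cX$ closed under disjoint unions lies in a component product. Otherwise, choose a member of $\cD$ outside each of the finitely many component products, and let $G\in\cD$ be their disjoint union. For large $m$, colour $mG$ with no $H_i$ in colour $i$. Some $\max_i|H_i|$ copies of $G$ are coloured identically. In such a copy, colour $i$ must avoid some component of $H_i$. So $G$ lies in a component product, a contradiction.

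The maximal component products are thus the maximal subclasses of $\cX$ closed under disjoint unions, and so they are the same for both lists. A maximal one uses no component $K_1$. Indeed, replacing $K_1$ by a component with an edge loses no graph and adds a larger clique. So $\R(C_1,\dots,C_k)=\R(C'_1,\dots,C'_\ell)$ for some connected graphs with at least two vertices each. Theorem~\ref{main} gives $k=\ell$.

\textbf{The connected entries.} Let $H_1,\dots,H_a$ be the connected entries of the first list, and put $\cC=\prod_{i\leq a}\Forb(H_i)$. Define $\cC'$ in the same way for the second list. We show that $\cC\subseteq\cC'$.

Let $G\in\cC$, and split it into $a$ parts, the $i$th having no copy of $H_i$. Add a disjoint $K_{|H_i|-1}$ to the $i$th part to obtain $G_i\in\Forb(H_i)$. With $M=\sum_{i>a}(|H_i|-1)$ and $m$ large, the graph
\[
mG_1\vee\dots\vee mG_a\vee K_M
\]
lies in $\cX$. Colour it with no $F_j$ in colour $j$. For each $i\leq a$, two copies $G_i'$ and $G_i''$ of $G_i$ are coloured identically. Let $K$ be the clique formed by $K_M$ and the added cliques of $G_1',\dots,G_a'$. By \eqref{clique}, exactly $|F_j|-1$ vertices of $K$ have colour $j$, for each $j$.

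Suppose that $F_j$ is disconnected and that colour $j$ occurs on $G_i'$. Let $b$ be the number of vertices of colour $j$ in $K\cap G_i'$. If $b=0$, then a vertex of colour $j$ in $G_i'$ extends the part of $K$ of colour $j$ to a clique of order $|F_j|$, which is impossible. If $b\geq1$, then using $G_i''$ we find $K_{|F_j|-1-b}\vee 2K_b$ in colour $j$. Choose $b+1$ vertices of $F_j$ that do not all lie in one component. They split into two nonempty sets with no edges between them, and these sets fit into the two copies of $K_b$. The remaining vertices of $F_j$ fit into $K_{|F_j|-1-b}$, again a contradiction.

So only colours with connected targets occur on $G_1'\vee\dots\vee G_a'$, and this graph contains $G$. Hence $G\in\cC'$. By symmetry $\cC=\cC'$, and Theorem~\ref{main} shows that the connected entries agree.

As $k=\ell$, the lists have equally many disconnected entries. If these are just $H_k$ and $F_k$, then $\Forb(H_k)\,\cC=\Forb(F_k)\,\cC$. Lemma~\ref{cancel} gives $\Forb(H_k)=\Forb(F_k)$, so $H_k\cong F_k$.

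\textbf{The example.} Let $H=K_7+P_4+2K_2$ and $F=K_7+4K_2$, both of order $15$. Since $F\subseteq H$, it suffices to show that $\Forb(H)^2\subseteq\Forb(H)\Forb(F)$. Take a graph with a $2$-colouring that has no monochromatic $H$. If some colour avoids $F$, we are done. Otherwise each colour contains a clique $K$ of order $7$ and four disjoint edges outside $K$.

Let $G'$ be the graph induced by one colour after deleting its clique $K$. It has no copy of $P_4+2K_2$, so no edge of $G'$ connects two of the four edges. Among any three vertices of $P_4$ two are adjacent, so a $P_4$ in $G'$ would meet at most two of the four edges. This would also give $P_4+2K_2$. Hence $G'$ has no $P_4$. Its components are stars and triangles, so it is $3$-colourable.

Now colour the $14$ vertices of the two cliques red and all other vertices blue. The red graph is too small to contain $F$. The blue graph is $6$-colourable, so it has no $K_7$. Thus neither colour contains $F$. \qed

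\section{Proof of Theorem \ref{inclusion}}\label{sec:inclusion}

(a) Put $\cP=\Forb(F)$, $\cQ=\Forb(H)$ and $q=\lceil\ell/k\rceil$; in the induced case use $\Fi$. By \eqref{dictionary}, we must show that $\cP^\ell\subseteq\cQ^k$ if and only if $\cP^q\subseteq\cQ$. The second inclusion implies the first, as $\ell\leq qk$.

Assume the first, and take classes $\cA_{ij}$, for $i\in[\ell]$ and $j\in[k]$, from Lemma~\ref{refine}. For each $i$, some $\cA_{ij}$ equals $\cP$. Otherwise a suitable disjoint union $X\in\cP$ lies in none of $\cA_{i1},\dots,\cA_{ik}$, and Construction~1 gives a graph in $\cP\cap\Ri^k(X)$. That graph is not in $\cA_{i1}\cdots\cA_{ik}$, a contradiction. By pigeonhole, one $j$ works for at least $q$ values of $i$, and so $\cP^q\subseteq\cQ$.

(b) We use the following result of Diskin, Hoshen, Krivelevich and Zhukovskii \cite[Theorem 1.2]{DHKZ}. If every block of the connected graph $F$ is isomorphic to a subgraph of $A$, then $\Forb(F)\subseteq\Forb(A)^r$ for some $r$.

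Let $B_1,\dots,B_s$ be the isomorphism types of blocks of $F$ that are maximal under containment. Thus (ii) says that $s\geq2$. Put $A=B_1+\dots+B_s$. In a graph with no copy of $A$, greedily remove copies of $B_1,B_2,\dots$ in turn. After deleting fewer than $|A|$ vertices, what remains has no copy of some $B_i$. The deleted vertices can each get their own colour. So there is a $d$ with
\begin{equation}\label{blocks}
\Forb(F)\subseteq\Forb(B_1)^d\cdots\Forb(B_s)^d .
\end{equation}

Suppose that $s=1$ and $H\in\Forb(F)$. Then $H\notin\R^d(B_1)$ by \eqref{blocks}, and (a) gives $\R^2(H)\not\subseteq\R^{2d}(B_1)$. Since $\R^{2d}(F)\subseteq\R^{2d}(B_1)$, statement (i) fails for $\ell=2d$.

Suppose that $s\geq2$. Then each $B_i$ is $2$-connected and contains no other $B_j$. Given $\ell$, use Construction~1 to choose
\[
Z_1\in\R^{d\ell}(B_1)\cap\Forb(B_2)\qquad\text{and}\qquad Z_2\in\R^{(s-1)d\ell}(B_2+\dots+B_s)\cap\Forb(B_1).
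\]
Obtain a connected graph $H$ by linking the components of $Z_1+Z_2$ in a chain, using new paths of length $|F|$. All new edges are bridges. So every copy of $B_1$ lies in $Z_1$ and every copy of $B_2$ lies in $Z_2$. These copies are at distance at least $|F|$, and hence $H$ has no copy of $F$. By \eqref{blocks},
\[
\Forb(F)^\ell\subseteq\Forb(B_1)^{d\ell}\cdot\prod_{i\geq2}\Forb(B_i)^{d\ell}\subseteq\Forb(Z_1)\Forb(Z_2)\subseteq\Forb(H)^2 .
\]
This proves (i).

(c) Olariu \cite{O} proved that every component of a graph in $\Fi(F)$ is triangle-free or complete multipartite. So $\Fi(F)\subseteq\cA\cB$, where $\cA$ is the class of triangle-free graphs and $\cB$ is the class of disjoint unions of complete multipartite graphs.

Let $T$ be a triangle-free graph with chromatic number greater than $2\ell$, and put $H=K_{2\ell+1}+T$. Then $H$ has no induced copy of $F$. Clearly $K_{2\ell+1}\notin\cA^\ell$. Also $T\notin\cB^\ell$, because the triangle-free members of $\cB$ are bipartite. Therefore $\Fi(F)^\ell\subseteq\cA^\ell\cB^\ell\subseteq\Fi(H)^2$. \qed

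\section{Concluding remarks}\label{sec:remarks}

Despite Theorem~\ref{inclusion}, inclusion does behave well when only one colour changes. By Lemma~\ref{cancel}, $\Ri(H,H_2,\dots,H_k)\subseteq\Ri(F,H_2,\dots,H_k)$ if and only if $F$ is an induced subgraph of $H$.

Szigeti and Tuza \cite[Problem 4]{ST} asked whether a hereditary property closed under disjoint unions can have factors lacking one of these two features. Factors that are not hereditary do occur \cite{FRS}. Proposition~\ref{factor} with $k=1$ shows that if the property is proper and all factors are hereditary, then all of them are closed under disjoint unions.

Two questions are not settled here. First, for a disconnected graph $H$, does $\R^k(H)=\R^k(\F)$ imply $\R(H)=\R(\F)$? Second, for which graphs $F$ exactly does $\R^k(H)\subseteq\R^k(F)$ force $H$ to contain $F$? Among connected graphs, Theorem~\ref{inclusion} leaves open those with a cut vertex in which one block contains all the others. Our arguments choose the edges between colour classes freely, so they do not address the question of Fox, Grinshpun, Liebenau, Person and Szab\'o \cite{FGLPS} on edge-Ramsey equivalence of connected graphs.

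\end{document}
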